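\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\Gm{{\mathbf G}_m}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Out{\mathrm{Out}}
\def\Hom{\mathrm{Hom}}
\def\GL{\mathrm{GL}}
\def\Res{\mathrm{Res}}
\def\out{\mathrm{out}}
\def\rank{\mathop{\mathrm{rank}}}
\def\cZ{{\mathcal Z}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\O{{\mathcal O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Which extensions are connectedness extensions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $F$ be a finitely generated extension of $\Q$, with absolute Galois
group $\Gal_F$, and let $A$ be an abelian variety over $F$. For a prime
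$\ell$, write $G_\ell(A)$ for the Zariski closure of the image of
$$\rho_{A,\ell} : \Gal_F \to \GL(V_\ell(A)).$$
The group of components of $G_\ell(A)$ is the Galois group of a finite
extension $F_\Phi(A)$ of $F$, the {\em connectedness extension}. Serre
\cite{SerreRibet} showed that it does not depend on $\ell$. It contains the
field of definition $F(\End(A))$ of the endomorphisms of $A$. We are
concerned with what lies above that field, so assume that $F = F(\End(A))$.

Silverberg and Zarhin \cite{SZ} described the connectedness extension when
the variety is a twist of one whose $\ell$-adic group is connected. The
twist is then given by a character with values in the center of the
endomorphism ring, and the connectedness extension is the abelian extension
cut out by this character modulo the connected group (Theorem 3.1 and
Corollary 3.2 of \cite{SZ}, which hold over any field). They used Weil
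classes to show that it can be non-trivial. Later work treats other special
classes. The extension is trivial in dimension at most $3$ \cite{BK}. It is
multiquadratic for simple varieties of type III that are fully of Lefschetz
type (\cite{BC}, \cite{CLV}), and for the Jacobians of $y^2 = x^m+1$
\cite{GGL}. For varieties of CM-type it is abelian, and Gallese and Lombardo
\cite{GL} compute it from periods. Guralnick and Kedlaya \cite{GK} bound its
degree in terms of the dimension.

In this paper we remove the hypothesis that $A$ is a twist of a variety with
connected group. To every $A$ we attach a character $c_A$, which reduces to
the character of \cite{SZ} in the case considered there. We prove
(Theorem \ref{main}) that
$$F_\Phi(A) = ME,$$
where {\em $M$ is the abelian extension of $F$ cut out by $c_A$, and $E$ is a
number field that is totally real or a CM-field}. The Mumford-Tate conjecture
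is not assumed. For example, if $F = \Q$ then $F_\Phi(A)$ is itself totally
real or a CM-field.

This description is best possible. A finite Galois extension of $F$ has the
form $ME$, with $M/F$ abelian and $E$ totally real or CM, {\em if and only if}
after a regular extension of the ground field it becomes the connectedness
extension of an abelian variety with all its endomorphisms defined
(Theorem \ref{converse}). In particular the extension need not be abelian:
every finite group occurs as its Galois group, for an absolutely simple
abelian variety over a number field (Corollary \ref{allgroups}). For twists
of Weil type, we replace the bound $(n,2r)$ in Theorem 3.4 of \cite{SZ} by
$(n,r)$, and show that this is attained (Theorem \ref{weil}).

We leave two questions open. We show that $E$ can be taken to be the reflex
field of the Mumford-Tate group only when the Mumford-Tate conjecture holds
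for $A$ (Proposition \ref{reflex}). We also do not decide whether the regular
extension in Theorem \ref{converse} can be dispensed with.

The proof of Theorem \ref{main} adapts Serre's Frobenius tori
\cite{SerreRibet}, and Pink's comparison of Hodge and Newton cocharacters
\cite{Pink}, to the non-identity components of $G_\ell(A)$. The examples in
\S\ref{examples} draw on the constructions of Mumford \cite{Mumford} and of
Kuga and Satake \cite{KS}, on Ribet's descent up to isogeny (\cite{RibetRM},
\cite{RibetQ}), and on the idea of mixed parity studied by Patrikis
\cite{Patrikis}.

\section{Notation and lemmas}
\label{lemmas}

All ground fields are finitely generated over $\Q$, and are embedded in $\C$
together with their algebraic closures. An extension $F'/F$ of such fields is
{\em regular} if $F$ is algebraically closed in $F'$. We write $\End(A)$ for
the ring of geometric endomorphisms, $Z_A$ for its center, $\End^0(A)$ for
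$\End(A)\otimes\Q$, and $MT_A$ for the Mumford-Tate group. The identity
component of an algebraic group $G$ is $G^0$.

By Faltings \cite{FW}, the group $G_\ell(A)^0$ is reductive, and the
commutants of $G_\ell(A)^0$ and $G_\ell(A)$ are $\End(A)\otimes\Q_\ell$ and
$\End_F(A)\otimes\Q_\ell$. The group $G_\ell(A)^0$ contains the homotheties
$\Gm$ \cite{Bogomolov}, and lies in $MT_A \times \Q_\ell$ because Hodge
classes on abelian varieties are absolute Hodge classes (Chapter I of
\cite{DMOS}).

For the next two lemmas, $V$ is a vector space over an algebraically closed
field of characteristic zero, and $G \subseteq \GL(V)$ is a reductive group
such that
\begin{equation}
\label{star}
\End_G(V) = \End_{G^0}(V).
\end{equation}
For $G = G_\ell(A)$, condition (\ref{star}) says that $F = F(\End(A))$.
By (\ref{star}), $V$ is a sum of $G$-modules $W_i$, with multiplicities, that
are irreducible and pairwise non-isomorphic under $G^0$. Let $\cZ$ be the
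torus of automorphisms of $V$ that are scalar on each isotypic component.
The center of $G^0$ is $\cZ \cap G^0$. Let
$$\theta : G/G^0 \to \Out(G^0)$$
be given by conjugation. Fix a pinning of $G^0$, with Borel subgroup
${\mathsf B}$ and maximal torus $T$. Its stabilizer $\Pi$ in $G$ meets every
component, and $\Pi \cap G^0 = \cZ \cap G^0$. An element of $\Pi$ acts by a
scalar on the highest weight line of each $W_i$. These scalars define a
homomorphism $\Pi \to \cZ$ that is the identity on $\cZ \cap G$. It induces
$$\kappa : G/G^0 \to \cZ/(\cZ \cap G^0).$$
Since all pinnings are conjugate under $G^0$, the map $\kappa$ does not depend
on the pinning.

\begin{lem}
\label{split}
The homomorphism $\kappa$ maps $\ker(\theta)$ isomorphically onto
$(\cZ\cap G)/(\cZ\cap G^0)$. In particular, $(\theta,\kappa)$ is injective.
\end{lem}

\begin{proof}
An inner automorphism that preserves a pinning is trivial. So an element of
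$\Pi$ has class in $\ker(\theta)$ if and only if it centralizes $G^0$. By
Schur's Lemma, this means that it lies in $\cZ$.
\end{proof}

Let $Y = X_*(T)\otimes\Q$. It is the direct sum of a central part and of the
spans of the coroots of the simple factors of $G^0$; we call the latter the
{\em simple summands}. The group $G/G^0$ acts on $Y$ through $\Pi$, with
kernel $\ker(\theta)$. It acts trivially on the central part, since $G$
commutes with $\cZ$. Say that $y \in Y$ is {\em of Hodge type} if
$\langle\lambda,y\rangle \in \{0,1\}$ for all weights $\lambda$ of $V$. The
following calculation is close to \S1.3 of \cite{Deligne}.

\begin{lem}
\label{roots}
Suppose $\gamma \in G/G^0$ fixes an element $y \in Y$ of Hodge type. Then
$\gamma$ acts trivially on every simple summand in which $y$ has a non-zero
component.
\end{lem}

\begin{proof}
The dominant Weyl conjugate of $y$ is also fixed by $\gamma$, so assume $y$ is
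dominant. Take a simple factor in which $y$ has a non-zero component, let
${\mathcal D}$ be its Dynkin diagram, and take a $W_i$ on which it acts
non-trivially. The highest weight $\lambda$ of $W_i$ is fixed by $\gamma$.
Let $\alpha_a$ and $\varpi_a$ be the simple roots and fundamental weights, let
$w_0$ be the longest element of the Weyl group, and let $m_{ab}$ be the
coefficient of $\alpha_b$ in $\varpi_a - w_0\varpi_a$. Then $m_{ab}$ is a
positive integer if $a$ and $b$ belong to the same simple factor, and is zero
otherwise. We have
$$1 \ge \langle \lambda - w_0\lambda, y\rangle =
\sum_{a,b} m_{ab}\,\langle\lambda,\alpha_a^\vee\rangle\,
\langle\alpha_b,y\rangle.$$
All factors on the right are non-negative integers, since roots are
differences of weights of $V$. Some term with $a, b \in {\mathcal D}$ is
non-zero. It is therefore the only non-zero term, so $\gamma$ fixes $a$ and
$b$, and $m_{ab} = 1$.

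Thus $\gamma$ preserves ${\mathcal D}$. Suppose it acts non-trivially on
${\mathcal D}$. There are three cases. In type $A_{2n-1}$ with $n \ge 2$, we
have $a = b = n$ and $m_{ab} = n$. In type $D_n$ (suitably numbered if
$n = 4$), we have $a, b \le n-2$ and $m_{ab} = 2\min(a,b)$. In type $E_6$, the
weight $\varpi_a = -w_0\varpi_a$ lies in the root lattice, so $m_{ab}$ is
even. Each case contradicts $m_{ab} = 1$.
\end{proof}

\begin{defn}
Suppose $F = F(\End(A))$. Take $G = G_\ell(A)$ over ${\bar \Q}_\ell$, so that
$\cZ = (Z_A \otimes {\bar \Q}_\ell)^\times$. Composing $\rho_{A,\ell}$ with
$\theta$ and $\kappa$ gives homomorphisms
$$\theta_A : \Gal_F \to \Out(G^0), \qquad
c_A : \Gal_F \to \cZ/(\cZ \cap G^0).$$
Let $F_\out(A)$ be the extension of $F$ cut out by $\theta_A$.
\end{defn}

Suppose $F$ is a number field and $d = \dim(A)$. For a prime $v$ of good
reduction, let $\Gamma_v \subset {\bar \Q}^\times$ be the group generated by
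the Frobenius eigenvalues $\pi_1,\dots,\pi_{2d}$. For
$\gamma \in \Gal(F_\Phi(A)/F)$, let $r_\ell(\gamma)$ be the dimension of the
fixed space $Y^\gamma$ for the group $G_\ell(A)$.

\begin{lem}
\label{frob}
Suppose $A$ is an abelian variety over a number field $F = F(\End(A))$, and
$\gamma \in \Gal(F_\Phi(A)/F)$. Then:
\begin{enumerate}
\item[(i)] if $v$ is a prime of good reduction above $p$, then
$\Hom(\Gamma_v,\Q)$ is spanned by the valuations of ${\bar \Q}$ above $p$,
\item[(ii)] there are infinitely many primes $v$ of degree one, with Frobenius
conjugate to $\gamma$, such that $\rank \Gamma_v = r_\ell(\gamma)$,
\item[(iii)] $r_\ell(\gamma)$ and $F_\out(A)$ are independent of $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
An element of $\Gamma_v$ is a unit away from $p$, and its complex absolute
values are all equal. If it is also a unit above $p$, it is a root of unity.
This gives (i).

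Let $r = r_\ell(\gamma)$, and let $x$ be a semisimple element of the component
$\gamma$ of $G = G_\ell(A)$. By Theorem 7.5 of \cite{Steinberg}, $x$ normalizes
a Borel subgroup and a maximal torus in it. After conjugating by $G^0$ we may
take these to be ${\mathsf B}$ and $T$. The centralizer $T^x$ of $x$ in $T$
has dimension $r$, and contains every power of $x$ that lies in $G^0$. So the
eigenvalues of $x$ generate a group of rank at most $r$. In particular,
\begin{equation}
\label{rankineq}
\rank \Gamma_v \le r_\ell(\gamma)
\end{equation}
for all good primes $v \nmid \ell$ with Frobenius conjugate to $\gamma$.

For $v$ of degree one, let $T_v \subseteq \Gm^{2d}$ be the identity component
of the Zariski closure of the group generated by $(\pi_1,\dots,\pi_{2d})$.
Its rational cocharacter space is $\Hom(\Gamma_v,\Q) \subseteq \Q^{2d}$. By
(i), this space is spanned by vectors whose entries lie in $[0,1]$ and have
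denominators at most $2d$. So there are only finitely many tori $T_v$. Since
the $\pi_i$ generate a field of degree at most $(2d)!$, one positive integer
$N$ kills the torsion of all the $\Gamma_v$, and
$(\pi_1^N,\dots,\pi_{2d}^N) \in T_v$.

Let $\Omega$ be the set of $g \in G$ such that $g^N$ has the characteristic
polynomial of a point of some $T_v$ of dimension less than $r$. It is Zariski
closed and stable under conjugation. It does not contain the component
$\gamma$, because the characteristic polynomials of the elements
$(xt)^N = x^Nt^N$, for $t \in (T^x)^0$, form a variety of dimension $r$. The
image of $\Gal_F$ is Zariski dense in $G$. By the Chebotarev density theorem,
infinitely many primes of degree one therefore have a Frobenius element in the
component $\gamma$ and outside $\Omega$. For these, $\dim T_v \ge r$. This
proves (ii).

By (ii) and (\ref{rankineq}), $r_\ell(\gamma) \le r_{\ell'}(\gamma)$ for all
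$\ell$ and $\ell'$. Since $\theta(\gamma) = 1$ if and only if
$r_\ell(\gamma) = r_\ell(1)$, we have (iii).
\end{proof}

\begin{prop}
\label{inner}
Suppose $A$ is an abelian variety over a number field $F = F(\End(A))$.
Suppose $G_p(A)^0$ is split over $\Q_p$ for all but finitely many of the
primes $p$ that lie below a prime of $F$ of degree one. Then $F_\out(A) = F$.
\end{prop}

\begin{proof}
Let $\gamma \in \Gal(F_\Phi(A)/F)$, and let $m$ be its order. By Lemma
\ref{frob} we can choose a prime $v$ of good reduction, unramified in
$F_\Phi(A)$, with Frobenius $\gamma$, such that $F_v = \Q_p$, the group
$G^0 = G_p(A)^0$ is split, and
$$\rank \Gamma_v = r_p(\gamma).$$
Choose ${\mathsf B}$ and a split torus $T$ over $\Q_p$. Let $G'$ be the union
of the components of $G_p(A)$ indexed by the powers of $\gamma$. The
decomposition group at $v$ gives a crystalline representation
$\rho : \Gal_{\Q_p} \to G'(\Q_p)$ on $V = V_p(A)$, with Hodge-Tate weights $0$
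and $1$. Every algebraic representation of $G'$ is then crystalline
\cite{Fontaine}. We must show that $\gamma$ acts trivially on $Y$.

The Hodge-Tate gradings of these representations are given by a cocharacter
$\mu_{HT}$ of $G^0$ over $\C_p$ \cite{SerreHT}. They are preserved by the
semilinear Galois action, so
$$\rho(\sigma)\,{}^\sigma\!\mu_{HT}\,\rho(\sigma)^{-1} = \mu_{HT}
\quad \text{for all } \sigma \in \Gal_{\Q_p}.$$
Let $\mu \in Y$ be the dominant conjugate of $\mu_{HT}$. It is of Hodge type.
Since $T$ is split, $\mu$ is defined over $\Q_p$, and the displayed equation
shows that $\gamma\mu = \mu$. Let $Y_1$ be the sum of the simple summands in
which $\mu$ has a non-zero component, and let $G_1$ be the product of the
corresponding simple factors. By Lemma \ref{roots}, $\gamma$ acts trivially on
$Y_1$. Thus $G_1$ is normal in $G'$, and the image of $\mu$ in $G'/G_1$ is
central.

The functor $D_{\mathrm{cris}}$ is a $\Q_p$-valued fiber functor on the
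representations of $G'$, and the crystalline Frobenius $\varphi$ is a linear
tensor automorphism of it. Over ${\bar \Q}_p$ this functor is isomorphic to
the forgetful functor, so $\varphi^{-1}$ gives an element of
$G'({\bar \Q}_p)$. Let $x$ be its semisimple part. The eigenvalues of $x$ on
$V$ are the $\pi_i$ \cite{KM}. A faithful representation of $G'/G^0$ is
unramified, and $\varphi$ has order $m$ on it. So $x$ generates $G'/G^0$.
After conjugating by $G^0$, we may assume that $x$ normalizes ${\mathsf B}$
and $T$. Then $t = x^m$ lies in $T$ and is fixed by $\gamma$.

Number the weights $\lambda_i$ of $V$ so that $\lambda_i(t) = \pi_i^m$. They
generate $X^*(T)$. For $f \in \Hom(\Gamma_v,\Q)$, define $y_f \in Y^\gamma$ by
$\langle\lambda,y_f\rangle = f(\lambda(t))/m$. Then
$\langle\lambda_i,y_f\rangle = f(\pi_i)$, so $f \mapsto y_f$ is injective. By
the choice of $v$, it is an isomorphism
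$$\Hom(\Gamma_v,\Q) \cong Y^\gamma.$$
We use it to let $\Gal_\Q$ act on $Y^\gamma$. Since $\Gal_\Q$ permutes the
$\pi_i$, it preserves the set $\Sigma$ of elements of $Y^\gamma$ of Hodge
type. Let $\nu \in Y^\gamma$ correspond to the valuation of ${\bar \Q}_p$
that takes the value $1$ at $p$. By Lemma \ref{frob}i, the conjugates of $\nu$
span $Y^\gamma$.

We claim that $\nu$ lies in the span of $\Sigma$. Let $U$ be an irreducible
representation of $G'/G_1$ over $\Q_p$. Since $\mu$ is central in $G'/G_1$,
the representation $U$ has a single Hodge-Tate weight $a$. Then $U(-a)$ is
crystalline of weight zero, hence unramified, and all eigenvalues of $x$ on
$U$ have valuation $a$. So $\nu$ and $\mu$ agree on the weights of every such
$U$, which means that $\nu - \mu \in Y_1$. The Weyl conjugates of $\mu$ lie in
$\mu + Y_1 \subseteq Y^\gamma$, hence in $\Sigma$. Their differences span
$Y_1$, since the simple summands are irreducible and pairwise non-isomorphic
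under the Weyl group. This proves the claim.

It follows that $\Sigma$ spans $Y^\gamma$. The sum of the positive coroots
lies in $Y^\gamma$, and has a non-zero component in every simple summand.
Therefore, for each simple summand, some element of $\Sigma$ has a non-zero
component in it. By Lemma \ref{roots}, $\gamma$ acts trivially on $Y$.
\end{proof}

\begin{lem}[Serre, Hui]
\label{special}
Suppose $A$ is an abelian variety over $F$. Then $A$ has a specialization
$A_s$ over a number field such that $G_p(A_s) = G_p(A)$ for all primes $p$,
and $\End^0(A_s) = \End^0(A)$.
\end{lem}

\begin{proof}
Spread $A$ out over a normal $\Q$-variety with function field $F$. By \S10.6
of \cite{SerreMW}, there is a closed point $s$ whose decomposition group has
the same image as $\Gal_F$ under $\rho_{A,\ell}$. By the main theorem of
\cite{Hui}, the equality $G_\ell(A_s)^0 = G_\ell(A)^0$ implies the same
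equality for all $p$. The decomposition group maps onto $\Gal(F_\Phi(A)/F)$,
so it meets every component of $G_p(A)$. The last assertion follows from
Faltings' theorem.
\end{proof}

\section{Connectedness extensions}
\label{extensions}

\begin{thm}
\label{main}
Suppose $A$ is an abelian variety over a finitely generated extension $F$ of
$\Q$, and $F = F(\End(A))$. Fix a prime $\ell$, and let $M$ be the finite
abelian extension of $F$ cut out by $c_A$. Then:
\begin{enumerate}
\item[(i)] $F_\out(A)$ is independent of $\ell$, and $F_\out(A) = FE$ for a
number field $E$ that is totally real or a CM-field,
\item[(ii)] $F_\Phi(A) = ME$,
\item[(iii)] $c_A$ maps $\Gal(F_\Phi(A)/FE)$ isomorphically onto
$$(\cZ \cap G_\ell(A))/(\cZ \cap G_\ell(A)^0),$$
\item[(iv)] if $B$ is the twist of $A$ by a character
$c : \Gal_F \to Z_A^\times$, then $F_\out(B) = FE$ and $c_B = c\,c_A$.
\end{enumerate}
\end{thm}

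\begin{proof}
Choose $A_s$ as in Lemma \ref{special}. It satisfies (\ref{star}), so its
endomorphisms are defined over its ground field. Applying Lemma \ref{frob}iii
to $A_s$ shows that $F_\out(A)$ is independent of $\ell$. By Lemma
\ref{frob}ii with $\gamma = 1$, there is a prime $w$ of good reduction for
$A_s$ such that the rank of $\Gamma_w$ is the common rank of the groups
$G_p(A)^0$. Let $K = \Q(\Gamma_w)$. This field is Galois over $\Q$. It is
generated by Weil numbers, so it is totally real or a CM-field. Suppose $p$
splits completely in $K$ and $w \nmid p$. Then the Frobenius element at $w$ is
diagonalizable over $\Q_p$. The identity component of the algebraic group it
generates is thus a split maximal torus of $G_p(A)^0$.

Now apply Lemma \ref{special} to $A$ over $FK$. The resulting specialization
is defined over a number field containing $K$, so it satisfies the hypotheses
of Proposition \ref{inner}. Hence $\theta_A$ is trivial on $\Gal_{FK}$. Since
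$K/\Q$ is Galois, (i) holds with $E = K \cap F_\out(A)$.

Parts (ii) and (iii) follow from (i) and Lemma \ref{split}. In (iv) we have
$\rho_{B,\ell} = c\,\rho_{A,\ell}$ and $G_\ell(B)^0 = G_\ell(A)^0$. The values
of $c$ lie in $\cZ$. They centralize $G_\ell(A)^0$ and act on the highest
weight lines by their own scalars, which gives (iv).
\end{proof}

By Lemma 2.5 of \cite{SZ}, part (iv) covers all forms $B$ of $A$ with
$F = F(\End(B))$. If $F = F_\Phi(A)$, then $FE = F$ and $c_A = 1$, and we
recover Corollary 3.2 of \cite{SZ} over $F$.

\begin{cor}
\label{cor}
Suppose $A$ and $F$ are as in Theorem \ref{main}. Then:
\begin{enumerate}
\item[(i)] if $Z_A = \Z$, then $F_\Phi(A) = FE$ for a number field $E$ that is
totally real or a CM-field,
\item[(ii)] if $F = \Q$, then $F_\Phi(A)$ is totally real or a CM-field.
\end{enumerate}
\end{cor}

\begin{proof}
In (i) we have $\cZ = \Gm \subseteq G_\ell(A)^0$, so $M = F$. In (ii), $M$ lies
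in a cyclotomic field.
\end{proof}

Part (i) applies to the families of Jacobians with quaternionic multiplication
in \cite{CLV}, whose connectedness extension was found there to be the
constant field $\Q(\zeta_8)$.

Let $E_A$ be the reflex field of $MT_A$, that is, the field of definition of
the conjugacy class $[\mu]$ of the Hodge cocharacter.

\begin{prop}
\label{reflex}
Suppose $A$ and $F$ are as in Theorem \ref{main}. Then
$FE_A \subseteq F_\out(A)$. Equality holds if the Mumford-Tate conjecture is
true for $A$.
\end{prop}

\begin{proof}
Let ${\mathcal G}$ be the motivic Galois group of $A$ over $F$, for absolute
Hodge classes. It is a $\Q$-group satisfying (\ref{star}), its identity
component is $MT_A$, and its group of components is a constant group onto
which $\Gal_F$ maps through $\rho_{A,\ell}$ (Chapter II, \S6 of \cite{DMOS}).
So each $\sigma \in \Gal_F$ gives an outer automorphism $\theta'(\sigma)$ of
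$MT_A$, defined over $\Q$. Extend $\sigma$ to $\C$. The comparison isomorphism
between the Betti and de Rham realizations differs from its conjugate under
$\sigma$ by an element of ${\mathcal G}(\C)$. Evaluating on Artin motives
shows that this element lies in the component of $\sigma^{\pm 1}$. Since the
Hodge filtration is defined over $F$, we obtain
${}^\sigma[\mu] = \theta'(\sigma)^{\pm 1}[\mu]$.

Thus $\sigma$ fixes $E_A$ if and only if $\theta'(\sigma)$ fixes $[\mu]$. In
that case $\theta'(\sigma)$ fixes all Galois conjugates of $[\mu]$. Each
simple factor of $MT_A$ over $\C$ carries a non-zero component of one of them,
so $\theta'(\sigma) = 1$ by Lemma \ref{roots}. Hence $\theta'$ cuts out
$FE_A$. If $\theta_A(\sigma) = 1$, then
$\rho_{A,\ell}(\sigma) \in \cZ\cdot G_\ell(A)^0$, so $\theta'(\sigma) = 1$.
Under the Mumford-Tate conjecture, $\theta' = \theta_A$.
\end{proof}

If a CM-field $k$ acts on $A$ up to isogeny, the action is {\em of Weil type}
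if all complex embeddings of $k$ have the same multiplicity on the tangent
space. The integer $r = 2\dim(A)/[k:\Q]$ is then even.

\begin{thm}
\label{weil}
Suppose $F = F_\Phi(A)$, and $k$ is a CM-field in the center of $\End^0(A)$
whose action is of Weil type. Suppose
$c : \Gal_F \to k^\times \cap \Aut(A)$ is a character of order $n$. Let $M$ be
the field it cuts out, and let $B$ be the twist of $A$ by $c$. Then:
\begin{enumerate}
\item[(i)] $F_\Phi(B) \subseteq M$, and $[M:F_\Phi(B)]$ divides the greatest
common divisor $(n,r)$,
\item[(ii)] for every CM-field $k$ and every even $r \ge 4$, there is such an
$A$ over a number field, with $\End(A) = \O_k$, for which
$[M:F_\Phi(B)] = (n,r)$ for all $c$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{main}, $F_\Phi(B) \subseteq M$, and $[M:F_\Phi(B)]$ is the
number of $n$-th roots of unity $\zeta \in k$ that lie in $G_\ell(A)$. Such a
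$\zeta$ lies in $MT_A$. The Weil classes are Hodge classes (Chapter I,
Proposition 4.4 of \cite{DMOS}), so on $MT_A$ the $k$-linear determinant is
the $(r/2)$-th power of the multiplier of a polarization. The Rosati
involution induces complex conjugation on $k$, so $\zeta$ has multiplier
$\zeta{\bar \zeta} = 1$. Therefore $\zeta^r = 1$, and we have (i). Part (ii)
is proved in Example \ref{exweil}.
\end{proof}

\begin{thm}
\label{converse}
Suppose $F$ is a finitely generated extension of $\Q$, and $L$ is a finite
Galois extension of $F$. The following are equivalent:
\begin{enumerate}
\item[(a)] $L = ME$, where $M$ is an abelian extension of $F$ and $E$ is a
number field that is totally real or a CM-field,
\item[(b)] there are a finitely generated regular extension $F'$ of $F$ and an
abelian variety $A$ over $F'$ such that $F' = F'(\End(A))$ and
$F'_\Phi(A) = LF'$.
\end{enumerate}
If {\rm (a)} holds with $M = F$, then $A$ can be taken to be absolutely simple.
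\end{thm}

\begin{proof}
Assume (b). By Theorem \ref{main}, $LF' = M'E$ with $M'/F'$ abelian. Since
$F'/F$ is regular, $\Gal(LF'/F') = \Gal(L/F)$, so $M' = MF'$ for an abelian
subextension $M$ of $L/F$. Also $E \subseteq LF' \cap {\bar F} = L$. Hence
$L = ME$. The remaining assertions are proved in \S\ref{endproof}.
\end{proof}

\begin{cor}
\label{allgroups}
Every finite group is isomorphic to $\Gal(F_\Phi(A)/F)$ for some absolutely
simple abelian variety $A$ over a number field $F = F(\End(A))$.
\end{cor}

\begin{proof}
Every symmetric group is the Galois group of a totally real extension of $\Q$.
So the given group is $\Gal(E/R)$ for totally real number fields
$R \subseteq E$. Apply Theorem \ref{converse} to $E/R$, and then Lemma
\ref{special}.
\end{proof}

\section{Examples}
\label{examples}

We first construct varieties with many endomorphisms, and then deform them in
a family that is defined over the ground field. Fix a prime $\ell$.

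\begin{defn}
Let $X$ be a polarized abelian variety over $F$, let $V = H_1(X(\C),\Q)$, and
let $\psi$ be the polarization form. Let $h$ be the action of the unit circle
on $V_\R$ given by the complex structure. Let $H \subseteq \mathrm{Sp}(V,\psi)$
be a connected semisimple $\Q$-subgroup. The pair $(X,H)$ is {\em admissible}
if:
\begin{enumerate}
\item[(i)] $h$ takes values in $H(\R)$, and projects non-trivially to each
$\Q$-simple factor of the adjoint group of $H$,
\item[(ii)] $\rho_{X,\ell}(\Gal_F)$ normalizes $H$ and commutes with
$\End_H(V)$.
\end{enumerate}
We then let $L(X,H)$ be the fixed field of the group of $\sigma \in \Gal_F$
such that $\rho_{X,\ell}(\sigma)$ lies in the algebraic group $\Gm H$.
\end{defn}

Note that $-1 = h(-1) \in H$. It follows that a product of admissible pairs is
admissible. Its field is the compositum of the fields of the factors: if
$\sigma$ acts on the $i$-th factor as $a_ig_i$ with $a_i \in \Gm$ and
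$g_i \in H_i$, then $a_i^2$ is the value of the cyclotomic character at
$\sigma$, so the $a_i$ agree up to sign.

\begin{prop}
\label{deform}
Suppose $(X,H)$ is an admissible pair over $F$. Then there are a regular
extension $F'$ of $F$ and an abelian variety $A$ over $F'$, specializing to
$X$, such that:
\begin{enumerate}
\item[(i)] $\End^0(A) = \End_H(V)$ and $F' = F'(\End(A))$,
\item[(ii)] $G_\ell(A)^0 = \Gm H$ and $F'_\Phi(A) = L(X,H)F'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let ${\mathcal S}$ be the fine moduli scheme over $F$ of polarized abelian
varieties of the same dimension and degree as $X$, with an isomorphism of
their $3$-torsion onto that of $X$. Let $x_0 \in {\mathcal S}(F)$ be the point
given by $X$. Near $x_0$, identify ${\mathcal S}(\C)$ with the Siegel space of
$(V,\psi)$. The orbit ${\mathcal X}$ of $h$ under the identity component of
$H(\R)$ is a Hermitian symmetric subdomain.

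We first show that the formal germ of ${\mathcal X}$ at $x_0$ is defined over
$F$. Let $e$ be the projector of $\End(V)$ onto the Lie algebra of $H$ that is
orthogonal for the trace form. Its stabilizer in $\GL(V)$ is the normalizer of
$H$. So $e$ is a Hodge class whose $\ell$-adic component is fixed by $\Gal_F$.
Since it is an absolute Hodge class, its de Rham component is defined over
$F$. Extend this component to a horizontal section over the completed local
ring of ${\mathcal S}$ at $x_0$. The condition that the section lie in
$\mathrm{Fil}^0$ defines an ideal. Let ${\mathcal R}$ be the quotient by its
radical.

Over $\C$, this condition defines the locus where $e$ remains a Hodge class,
which is the set of $h'$ whose image normalizes $H$. Nearby homomorphisms from
a circle to a Lie group are conjugate by an element near the identity. The
identity component of the normalizer of $H$ in $\mathrm{Sp}(V,\psi)$ lies in
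the product of $H$ and its centralizer, and the centralizer fixes $h$. So the
locus coincides with ${\mathcal X}$ near $h$. Therefore ${\mathcal R}$ is a
power series ring over $F$, which over $\C$ becomes the completed local ring
of ${\mathcal X}$ at $h$.

Let $S$ be the normalization of the closure of the image of
$\mathrm{Spec}\,{\mathcal R}$ in ${\mathcal S}$. The map from
$\mathrm{Spec}\,{\mathcal R}$ lifts to $S$, and gives an $F$-point of $S$ above
$x_0$. Since $S$ is normal and connected, it is geometrically integral. Let
$F'$ be its function field, and let $A$ be the generic fiber of the universal
abelian scheme over $S$.

Let $\Gamma$ be a sufficiently small arithmetic subgroup of $H(\Q)$. The map
$\Gamma\backslash{\mathcal X} \to {\mathcal S}_\C$ is algebraic \cite{Borel72},
and lifts to a dominant morphism to $S_\C$. So $\Gamma$ has finite index in
the monodromy group of $S(\C)$. The $\Q$-simple factors of $H$ are not compact
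over $\R$, so $\Gamma$ is Zariski dense in $H$ \cite{Borel66}. The monodromy
group is trivial modulo $3$, hence neat, so its Zariski closure is connected.
This closure is therefore $H$.

The $F$-point splits the map $\pi_1(S) \to \Gal_F$, and through the splitting
$\Gal_F$ acts by $\rho_{X,\ell}$. The map $\Gal_{F'} \to \pi_1(S)$ is onto.
Thus $G_\ell(A) = H \cdot G_\ell(X)$, and
$$\rho_{A,\ell}(\sigma) \in H \cdot \rho_{X,\ell}(\sigma|_{\bar F})
\quad \text{for all } \sigma \in \Gal_{F'}.$$
Since $\Gm \subseteq G_\ell(X)^0 \subseteq MT_X \subseteq \Gm H$, we have (ii).
The elements of $\End_H(V)$ are invariant under monodromy and preserve the
Hodge structures, so they lie in $\End^0(A)$. They account for all of
$\End^0(A)$ by (ii). They commute with $G_\ell(A)$, and we have (i).
\end{proof}

The next lemma is standard.

\begin{lem}
\label{lift}
Suppose ${\tilde \Gamma} \to \Gamma$ is a surjection of finite groups, and
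$\eta : \Gal_F \to \Gamma$ is a continuous homomorphism. Then $\eta$ lifts to
${\tilde \Gamma}$ over some regular extension of $F$.
\end{lem}

\begin{proof}
We may assume that $\eta$ identifies $\Gamma$ with $\Gal(L/F)$. Let
${\tilde \Gamma}$ act on the rational function field
$L(x_g : g \in {\tilde \Gamma})$, through $\Gamma$ on $L$ and by translation
on the variables. The fixed field has the required properties.
\end{proof}

\subsection{Example}
\label{exweil}
Let $k$ be a CM-field with maximal totally real subfield $k_0$, let $r \ge 4$
be even, and let $C$ be an elliptic curve over $\Q$. Let
$X = C \otimes_\Z \O_k^{r/2}$, polarized by means of the form
$\sum_i \mathrm{Tr}_{k/\Q}(x_i{\bar y}_i)$. Then $V$ is a skew-Hermitian space
of dimension $r$ over $k$, and the action of $k$ is of Weil type. Let
$H = \Res_{k_0/\Q}\mathrm{SU}(V)$. Since $r \ge 3$, we have $\End_H(V) = k$.
The group $H$ contains $\mathrm{SL}(H_1(C(\C),\Q))$. Therefore $(X,H)$ is
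admissible over any $F$, and $L(X,H) = F$.

Suppose $\zeta \in k$ is a root of unity. If $\zeta = ag$ with $a \in \Gm$ and
$g \in H$, then $a^2 = 1$, so $\zeta \in H$. Hence
\begin{equation}
\label{zeta}
\zeta \in \Gm H \quad \text{if and only if} \quad \zeta^r = 1.
\end{equation}
Proposition \ref{deform} and Lemma \ref{special} give an abelian variety $A$
of Weil type over a number field, with $\End^0(A) = k$ and
$G_\ell(A) = \Gm H$. After an isogeny, $\End(A) = \O_k$. By (\ref{zeta}), this
proves Theorem \ref{weil}ii.

If $X^c$ is the twist of $X$ by a character $c$ of $\Gal_F$ with values in the
roots of unity of $k$, then $(X^c,H)$ is again admissible. By (\ref{zeta}),
$L(X^c,H)$ is the field cut out by $c^r$.

\subsection{Example}
\label{exouter}
Let $R$ be a totally real number field, and let $E$ be a finite Galois
extension of $R$ that is totally real or a CM-field. We will prove the
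following.

\begin{prop}
\label{outer}
Suppose $R \subseteq F$. Then there are a regular extension $F_1$ of $F$ and
an admissible pair $(X,H)$ over $F_1$ such that $L(X,H) = F_1E$ and
$\End_H(V)$ is a division algebra.
\end{prop}

Let $E_0$ be the maximal totally real subfield of $E$, and let
$\Delta = \Gal(E_0/R)$. If $E$ is a CM-field, let $E_1 = E$ and $n = 3$.
Otherwise, let $E_1 = E(\sqrt{-1})$ and $n = 4$. Then $E_1/R$ is Galois. Let
$\varepsilon$ be the quadratic character of $E_1/E_0$. In both cases,
$\varepsilon^n$ cuts out $E$ over $E_0$.

We use the category of motives for absolute Hodge classes generated by abelian
varieties and Artin motives (Chapter II, \S6 of \cite{DMOS}). It is semisimple
and satisfies Galois descent. Over ${\bar \Q}$, its morphisms are the morphisms
of Hodge structures. Galois conjugates of polarizations are polarizations. An
algebraic Hecke character with values in $k$ comes from a motive of rank one
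over $k$, which is unique up to isomorphism (Chapter I of \cite{Schappacher}).
We denote a motive and its Betti realization by the same letter.

\begin{lem}
\label{plane}
There are a totally real field $k_0$, a motive $P$ over $E_0$ of rank $2$ over
$k_0$ and weight $0$, and a symmetric $k_0$-bilinear polarization $q$ of $P$,
with the following properties. For $\delta \in \Delta$ and $s : k_0 \to \R$,
let $P_{\delta,s} = {}^\delta P \otimes_{k_0,s} \R$.
\begin{enumerate}
\item[(i)] $\Gal_{E_0}$ acts on $\wedge^2_{k_0} P$ by $\varepsilon$.
\item[(ii)] For each $s$ there is exactly one $\delta = \delta(s)$ for which
$P_{\delta,s}$ has Hodge type $\{(1,-1),(-1,1)\}$. The other $P_{\delta,s}$
have type $(0,0)$.
\item[(iii)] Every $\delta$ is of the form $\delta(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose one place $w$ of $E_1$ above each real place of $R$. The compact group
$(E_1\otimes\R)^\times/(E_0\otimes\R)^\times$ embeds in the quotient of the
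idele class group of $E_1$ by that of $E_0$. So the character
$\prod_w z_w/{\bar z}_w$ extends to a character $\chi$ of this quotient. It is
an algebraic Hecke character of weight $0$, with values in a CM-field $k$. If
$\iota$ generates $\Gal(E_1/E_0)$, then
$\chi \circ \iota = \chi^{-1} = {\bar \chi} \ne \chi$. Let $N$ be the motive
of $\chi$, and let $k_0$ be the maximal totally real subfield of $k$.

Let $I$ be the restriction of scalars of $N$ to $E_0$, so that
$I = N \oplus {}^\iota N$ over $E_1$. We have $\End_{k_0}(N) = k$, and there is
a $k$-antilinear isomorphism ${}^\iota N \cong N$. So $\End_{k_0}(I)$ is a
quaternion algebra over $k_0$. Since $E_0 \subset \R$, complex conjugation acts
on the Betti realization of $I$. It commutes with this algebra and interchanges
the two summands. Its fixed space is thus a module of dimension $2$ over $k_0$,
so the quaternion algebra is split. Therefore $I \cong P \oplus P$, where
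$\End_{k_0}(P) = k_0$ and $P \cong N$ over $E_1$.

Identify the Betti realization of $P$ with $k$. On the $\ell$-adic
realization, $\Gal_{E_1}$ acts by elements of $k \otimes \Q_\ell$ of relative
norm one, and complex conjugation acts by an antilinear involution. This gives
(i). It also shows that the Hodge classes
$q(x,y) = \mathrm{Tr}_{k/k_0}(ax{\bar y})$, for $a \in k_0$, are defined over
$E_0$. For suitable signs of $a$, the form $q$ is a polarization.

The Hodge type of $P_{\delta,s}$ is given by the exponents, at the two
embeddings of $E_1$ above $\delta$, of the infinity type of a conjugate of
$\chi$ above $s$. Above each embedding of $R$, the infinity type of $\chi$ is
non-zero at exactly one pair of complex conjugate embeddings, where it is
$\pm 1$. This property is preserved by $\Gal_\Q$, and we have (ii). Since
$\Gal_\Q$ is transitive on the embeddings of $E_1$, we have (iii).
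\end{proof}

\begin{proof}[Proof of Proposition \ref{outer}]
The Clifford algebra of $(P,q)$ has an involution that reverses products and
is the identity on $P$. Let $\cB$ be the algebra of $n \times n$ matrices over
the Clifford algebra, and let $\dagger$ be the composite of this involution
with transposition. Let $\cB_\delta = {}^\delta\cB$, and let
$$\cA = \bigotimes_{\delta \in \Delta} \cB_\delta,$$
the tensor product being over $k_0$. Then $(\cA,\dagger)$ descends to an
algebra with involution in the category of motives over $R$, with $\Gal_R$
permuting the factors through $\Delta$. Its Betti realization is a central
simple $k_0$-algebra. Let $H$ be the image in $\cA^\times$ of
$\prod_\delta \Res_{k_0/\Q}\mathrm{SO}(\cB_\delta,\dagger)$. Let $V$ be a
non-zero finitely generated $\cA$-module, and let $D = \End_\cA(V)$, so that
$\cA \otimes_{k_0} D = \End_{k_0}(V)$.

Over an algebraically closed field containing $k_0$, the Clifford algebra is
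the algebra of $2 \times 2$ matrices with transposition, $P$ is the space of
symmetric matrices of trace zero, and $\wedge^2 P$ is the line of
skew-symmetric matrices. So $\mathrm{SO}(\cB_\delta,\dagger)$ is a form of
$\mathrm{SO}_{2n}$. The $H$-module $V_\C$ is a sum, with multiplicities, of the
modules $\bigotimes_\delta \C^{2n}$, one for each embedding $s$ of $k_0$. These
are irreducible and pairwise non-isomorphic. Therefore $\End_H(V) = D$.

Next we give $V$ a polarized Hodge structure. The form ${}^\delta q$ is
negative definite on $P_{\delta,s}$ if $\delta = \delta(s)$, and is positive
definite otherwise. Take an orthogonal basis $e_1, e_2$ of $P_{\delta(s),s}$
with $e_1^2 = e_2^2 = -1$. Let $J_s = e_1e_2$, viewed as a scalar matrix in the
factor $\delta(s)$, and let $J = (J_s)_s \in \cA \otimes \R$. Then $J^2 = -1$
and $J^\dagger = -J$. For $x \in P_{\delta(s),s}$ we have
$$(a+bJ_s)\,x\,(a+bJ_s)^{-1} = (a+bJ_s)(a-bJ_s)^{-1}x.$$
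So, for a suitable ordering of each basis, conjugation by $a+bJ$ defines the
Hodge structure of $\cA$. Give $V_\R$ the complex structure $J$. Then
$\cA \to \End(V)$ is a morphism of Hodge structures, and $h$ takes values in
$H(\R)$. By Lemma \ref{plane}iii, $h$ is non-trivial on each $\Q$-simple
adjoint factor.

The involution $a^* = Ja^\dagger J^{-1}$ of $\cA\otimes\R$ is positive, since
on each factor it is conjugate transposition of real or quaternionic matrices.
Choose a positive definite symmetric form $b$ on $V_\R$ with
$b(ax,y) = b(x,a^*y)$. Then $\psi(x,y) = b(Jx,y)$ is alternating and satisfies
$$\psi(ax,y) = \psi(x,a^\dagger y) \quad \text{for } a \in \cA,
\qquad \psi(x,Jx) > 0 \quad \text{for } x \ne 0.$$
The first condition is linear over $\Q$ and the second is open, so there is a
rational alternating form $\psi$ satisfying both. It is $H$-invariant. Thus
$V = H_1(X_0(\C),\Q)$ for a polarized abelian variety $X_0$. The element $J$
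lies in a commutative $\Q$-subalgebra of $\cA$ tensored with $\R$, namely the
tensor product of the even Clifford algebras. So $X_0$ is of CM-type, and is
defined over ${\bar \Q}$.

We now descend $X_0$. For $\sigma \in \Gal_R$, the motive ${}^\sigma V$ is a
module over ${}^\sigma\cA = \cA$ and over $D$. The space
$\Hom_{\cA\otimes D}({}^\sigma V,V)$ is a Hodge structure of weight $0$ and of
dimension one over the totally real field $k_0$. It therefore has type $(0,0)$.
A non-zero element of it is an isomorphism up to isogeny
$$u_\sigma : {}^\sigma X_0 \to X_0.$$
Choose the $u_\sigma$ to depend only on the image of $\sigma$ in a finite
quotient of $\Gal_R$. The polarizations $u_\sigma^*\psi$ and ${}^\sigma\psi$
induce the same involution on $\cA \otimes_{k_0} D$, so they differ by a
totally positive element $a_\sigma$ of $k_0$. Adjoin the square roots of the
$a_\sigma$ to $k_0$, and extend coefficients in $P$, $\cA$, $V$, and $\psi$,
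redefining $H$ and $D$ accordingly. The new field is totally real, and
everything above remains valid. After rescaling, we may now assume that
$u_\sigma^*\psi = {}^\sigma\psi$.

The $2$-cocycle $u_\sigma\,{}^\sigma u_\tau\,u_{\sigma\tau}^{-1}$ takes values
in $k_0^\times$ and preserves $\psi$, so its values are $\pm 1$. By Lemma
\ref{lift}, applied to the corresponding central extension, it becomes a
coboundary over a regular extension $F_1$ of $F$. After changing signs, the
$u_\sigma$ form a descent datum over $F_1$. Descent data for abelian varieties
up to isogeny are effective (Theorem 8.2 of \cite{RibetQ}). We obtain an
abelian variety $X$ over $F_1$, with homology $V$, such that $D$ and $\psi$ are
defined over $F_1$, and
\begin{equation}
\label{conj}
\rho_{X,\ell}(\sigma)\,a\,\rho_{X,\ell}(\sigma)^{-1} = \sigma(a)
\quad \text{for } a \in \cA \otimes \Q_\ell,\ \sigma \in \Gal_{F_1}.
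\end{equation}
Replacing $X$ by its image under a primitive idempotent of $D$, we may assume
that $D$ is a division algebra. By (\ref{conj}), the pair $(X,H)$ is
admissible.

It remains to compute $L(X,H)$. If $\sigma$ does not fix $E_0$, then it
permutes the $\cB_\delta$ non-trivially, so
$\rho_{X,\ell}(\sigma) \notin \Gm H$. Suppose $\sigma$ fixes $E_0$, and work
over ${\bar \Q}_\ell$. For each $\delta$ and each embedding of $k_0$, the
element $\sigma$ acts on the Clifford algebra as conjugation by some
$g \in \mathrm{O}_2$. On the skew-symmetric line it acts by $\det(g)$, so
$\det(g) = \varepsilon(\sigma)$ by Lemma \ref{plane}i. On the corresponding
factor of $\cB_\delta$, it acts as conjugation by
$g \otimes 1_n \in \mathrm{O}_{2n}$, which has determinant
$\varepsilon(\sigma)^n$.

If $\varepsilon(\sigma)^n = -1$, this is an outer automorphism of
$\mathrm{SO}_{2n}$, and $\rho_{X,\ell}(\sigma) \notin \Gm H$. If
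$\varepsilon(\sigma)^n = 1$, then $\rho_{X,\ell}(\sigma)$ is the product of an
element of $H$ and an element $z$ that commutes with $\cA$ and $D$. So
$z \in k_0 \otimes {\bar \Q}_\ell$. Since $z$ is a similitude of $\psi$, its
coordinates agree up to sign. Each $\mathrm{SO}_{2n}$ contains $-1$, so
$z \in \Gm H$. Thus $\rho_{X,\ell}(\sigma) \in \Gm H$ if and only if $\sigma$
fixes $E$.
\end{proof}

\subsection{End of the proof of Theorem \ref{converse}}
\label{endproof}
Assume (a). Let $K$ be a CM-field that is Galois over $\Q$ and contains $E$.
We may replace $E$ by $L \cap K$. Let $R$ be the maximal totally real subfield
of $F \cap K$. The field $E$ is stable under $\Gal_F$ and under complex
conjugation, and these generate $\Gal(K/R)$. So $E/R$ is Galois. Proposition
\ref{outer} gives an admissible pair with field $F_1E$, over a regular
extension $F_1$ of $F$. If $M = F$, then Proposition \ref{deform} gives (b),
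and $A$ is absolutely simple because $\End^0(A)$ is a division algebra.

In general, let $m = [M:F]$. Then $M$ is cut out by finitely many characters
$\eta_j$ of $\Gal_F$ with values in the $m$-th roots of unity. By Lemma
\ref{lift}, after replacing $F_1$ by a regular extension we have
$\eta_j = c_j^4$, where the $c_j$ are characters of $\Gal_{F_1}$ with values in
the $4m$-th roots of unity. Example \ref{exweil}, with $k = \Q(\zeta_{4m})$ and
$r = 4$, gives for each $j$ an admissible pair over $F_1$ whose field is cut
out by $\eta_j$. The product of these pairs with the previous one is
admissible, and its field is $F_1ME = LF_1$. Proposition \ref{deform} now
gives (b). \qed

\end{document}
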